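\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\KL}[2]{D_{\mathsf{KL}}({#1}\,\|\,{#2})}
\newcommand{\eps}{\epsilon}

\title{The High-SNR Capacity Region of\\ Noncoherent Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the high-SNR capacity region of the block-fading multiple-access channel when neither the users nor the receiver know the fading. The number of users, the numbers of antennas, the block length and the powers are all arbitrary. Beyond the cases in which the users gain nothing by cooperating, even the degrees-of-freedom region was known only for two single-antenna users. Our converse uses convex duality, with an explicit output distribution that describes each receive antenna in the eigenbasis of the Gram matrix of the preceding ones. We prove the following:
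\begin{enumerate}
\item The capacity region is within $\log\log P+O(1)$ nats per user of an explicit polytope, where $P$ is the largest power. The bound is uniform in the powers.
\item When the powers are equal, orthogonal pilots and time sharing achieve the whole degrees-of-freedom region. When the powers have different exponents this can fail, and a staircase arrangement of pilots and data is optimal.
\item When the powers are equal, we find every weighted sum capacity up to an additive constant, including the exact coefficient of $\log\log P$. This term can be present even for one user, and it is present for every odd block length once there are enough antennas.
\end{enumerate}
The results hold for every fading law with finite power and finite differential entropy.
\end{abstract}

\section{Introduction}

The block-fading channel is the basic model of wireless communication in which the cost of learning the channel is taken into account. The channel gains are random, stay fixed for $T$ consecutive symbols, and are then drawn afresh. In the \emph{noncoherent} setting, the terminals know the law of the gains but not their values. In its multiple-access version, $K$ independent users, the $k$th with $M_k$ antennas, transmit to a receiver with $N$ antennas. This is the uplink of a cellular system.

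The usual way to operate this channel is to give each active antenna one symbol of the block for a known pilot, and to send data in the remaining symbols. Suppose that user $k$ activates $m_k$ antennas at power $P$, and that $|m|:=\sum_k m_k\leq\min\{N,T\}$. Such \emph{orthogonal pilots} achieve the rates
\begin{equation}\label{eqn:pilots}
R_k=m_k\Big(1-\frac{|m|}{T}\Big)\log P-O(1).
\end{equation}
Thus every user pays for the pilots of all the others. It is a basic question whether some other signaling avoids part of this cost. Equivalently, one asks for the \emph{degrees-of-freedom region}, which is the limit of the capacity region divided by $\log P$.

\subsection{Previous work}

The single-user channel with $M$ transmit antennas and Rayleigh fading was studied by Marzetta and Hochwald \cite{MH99}. Zheng and Tse \cite{ZT02} showed that it has $q(1-q/T)$ degrees of freedom, where $q=\min\{M,N,\lfloor T/2\rfloor\}$. They also found the capacity up to $o(1)$ when $T\geq\min\{M,N\}+N$. Yang, Durisi and Riegler \cite{YDR13} did the same whenever $M\leq\min\{N,\lfloor T/2\rfloor\}$. Neither expansion covers the case $\min\{M,N\}>T/2$. For $T=1$, Lapidoth and Moser \cite{LM03} showed that the capacity is $\log\log P+O(1)$. Sebastian and Diggavi \cite{SD20} considered single-user channels whose links have different power exponents.

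Less is known for several users. Shamai and Marzetta \cite{SM02} studied the sum capacity. Fadel and Nosratinia \cite{FN16} compared the pilot scheme with the outer bound obtained by letting the users cooperate. These bounds agree on the sum of the degrees of freedom, but in general not on the region. Ngo, Yang and Guillaud \cite{NYG18} proved that \eqref{eqn:pilots} is optimal for \emph{two users with one antenna each}, by a duality argument that splits the input space into cases. To our knowledge, the region has remained open for more than two users and for users with several antennas; see also \cite{Ngo20}.

\subsection{Our main contributions}

We settle the problem for all $K$, $M_1,\ldots,M_K$, $N$ and $T$: \emph{with equal powers, time sharing among the rates \eqref{eqn:pilots} achieves the entire degrees-of-freedom region} (Corollary~\ref{coro:dof}).

This follows from a result for arbitrary powers $P_1,\ldots,P_K\geq1$, which may model different path losses. Give each antenna of user $k$ a \emph{level} between $0$ and $\log P_k$. For a set $S$ of users, let $n_S(s)$ count the antennas of $S$ whose level exceeds $s$, and let $n(s)$ count all such antennas. Consider the rate vectors that satisfy
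\begin{equation}\label{eqn:intro}
\sum_{k\in S}R_k\leq\frac1T\int_0^\infty\min\{N,n_S(s)\}\,\big(T-n(s)\big)^+\,ds\qquad\text{for every }S.
\end{equation}
Their convex hull over all choices of levels is a polytope. Theorem~\ref{thm:region} shows that it is achievable up to a constant. It also shows that the capacity region exceeds it by at most $\log(1+\log\max_kP_k)$ plus a constant in each coordinate.

For equal powers we also resolve the double-logarithmic gap. Theorem~\ref{thm:equal} gives every weighted sum capacity up to an additive constant. For one user it reads
\begin{equation}\label{eqn:single}
C(P)=q\Big(1-\frac qT\Big)\log P+\frac{\chi}{T}\log\log P+O(1),
\end{equation}
where $\chi=1$ if $T$ is odd and $\min\{M,N\}>T/2$, and $\chi=0$ otherwise. In particular, the remainder in the formula of Zheng and Tse is unbounded for $T=3$ and $M=N=2$.

Our converse follows Cheraghchi's work on deletion-type channels \cite{Che19} in designing an explicit dual distribution, and resembles it in plan. There, one first freezes a parameter, the mean of the output. One then designs an explicit output distribution whose divergence from every conditional output law obeys a simple bound, with a geometric factor absorbing the mean constraint. The frozen parameter is optimized last. We freeze the rounded logarithms of the singular values of the input. The duality bound itself is classical \cite{CK11}, and its use for fading channels goes back to \cite{LM03}. The new ingredients are the dual distribution of Section~\ref{sec:dual} and the exchange argument of Section~\ref{sec:general}.

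\subsection*{Organization}
Section~\ref{sec:overview} is an informal overview. Section~\ref{sec:model} defines the channel and the polytope. Section~\ref{sec:dual} constructs the dual distribution, and Section~\ref{sec:stair} analyzes the inputs that match it. Section~\ref{sec:derive} derives the capacity results. Three elementary estimates are proved in Appendix~\ref{app:claims}.

\subsection*{Notation}
Logarithms are natural, $[k]:=\{1,\ldots,k\}$, $t^+:=\max\{t,0\}$ and $R(S):=\sum_{k\in S}R_k$. For a vector $R$ and a scalar $t$, the expression $(R-t)^+$ is taken coordinatewise. We write $\|\cdot\|$ for the Frobenius norm and $\preceq$ for the semidefinite order. Shannon entropy is $\Ent(\cdot)$ and differential entropy is $h(\cdot)$. An integral without limits is over $s\in[0,\infty)$. The letter $c$ denotes a constant that may change from line to line. It depends only on $T$, $N$, $M_1,\ldots,M_K$ and the fading law, and never on the powers.

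\section{High-level exposition of the techniques and results}\label{sec:overview}

\subsection{Reduction to power levels}

In one block the users send a matrix $X$ with $T$ rows and one column per antenna. Suppose first that $X$ has rank $r$, and that its nonzero singular values are all of order $\sqrt P$. The columns of the output then lie close to the column space of $X$. The fading hides everything else about $X$, up to a bounded amount of information.

Now reveal the inputs of the users outside a set $S$, and suppose that they span $b$ dimensions. What remains unknown is a point of a Grassmannian of complex dimension $(r-b)(T-r)$. Each receive antenna accounts for at most $T-r$ of these dimensions. So the users in $S$ should convey about $\varphi(r,b)\log P$ nats per block, where
\begin{equation}\label{eqn:phi}
\varphi(r,b):=\min\{N,(r-b)^+\}\,(T-r).
\end{equation}

A converse must also handle inputs whose singular values lie on many scales, and users whose subspaces are nearly aligned. We show that the same count is valid \emph{one scale at a time}. It suffices to replace $r$ and $b$ by the numbers of squared singular values above $e^s$, and to integrate over $s$.

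\subsection{Upper and lower bounds}

\paragraph{The dual distribution.}
Think of the dual distribution as a code for the output. We describe the receive antennas one after another, and keep the Gram matrix of the revealed inputs and of the antennas described so far. The next antenna is written in the eigenbasis of this matrix. An inequality for principal minors bounds each coordinate in terms of the movement of the eigenvalues. At each level $s$, the antenna either pushes a new eigenvalue above $e^s$ and costs $T$ dimensions, or costs only the dimensions already known. Adding these costs gives \eqref{eqn:phi}.

\paragraph{From eigenvalues to antennas.}
The resulting bound involves the spectra of several matrices, one for each set $S$. These need not come from an assignment of levels to antennas. For a weighted sum of rates, however, only a chain of sets matters. A greedy assignment does at least as well as the given input on the whole chain.

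\paragraph{Staircase inputs.}
For achievability, we sort the antennas by level. The $t$th antenna is silent before symbol $t$, sends a pilot in symbol $t$, and sends data afterwards. Stronger antennas therefore send data on top of the pilots of weaker ones. Related ideas are the triangular inputs of \cite{SD20}, the product superposition of Li and Nosratinia \cite{LN12}, and the signal-level picture of \cite{ADT11}.

\paragraph{The double-logarithmic term.}
Sometimes $q$ and $q+1$ active antennas are equally good. The level of the last antenna is then free, and the level itself can carry $\log\log P$ nats per block.

\section{Noncoherent multiple-access channels}\label{sec:model}

Let $M:=\sum_kM_k$. In each block, user $k$ sends $X_k\in\C^{T\times M_k}$, and the receiver observes
\[
Y=XH+Z,\qquad X=(X_1,\ldots,X_K)\in\C^{T\times M}.
\]
The noise $Z\in\C^{T\times N}$ has independent standard complex Gaussian entries. The fading $H\in\C^{M\times N}$ is independent of $Z$, and the pair $(H,Z)$ is drawn independently in each block. We assume only that
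\begin{equation}\label{eqn:fading}
\E\|H\|^2<\infty\qquad\text{and}\qquad h(H)>-\infty.
\end{equation}
This covers Rayleigh and Rician fading with any nonsingular correlation.

Along each codeword of user $k$, the average of $\|X_k\|^2$ over the blocks is at most $TM_kP_k$, where $P_k\geq1$. Put $\ell_k:=\log P_k$ and $L:=\max_k\ell_k$. Let $\cC$ be the capacity region, in nats per symbol. It is closed, convex, and closed under decreasing a rate. We use the standard coding theorem and converse (see \cite[Chapter~4]{EK11}) in the following form, where $X_S:=(X_k)_{k\in S}$.

\begin{fact}\label{fact:mac}
\begin{enumerate}
\item Let $X_1,\ldots,X_K$ be independent, with $\|X_k\|^2\leq TM_kP_k$. Then $\cC$ contains every $R\geq0$ such that $TR(S)\leq I(X_S;Y|X_{S^c})$ for all $S$. One such $R$ has equality for $S=[1],\ldots,[K]$.
\item If $R\in\cC$, there is a joint law of $X$ with $\E\|X_k\|^2\leq TM_kP_k$ for all $k$, such that $TR(S)\leq I(X_S;Y|X_{S^c})+1$ for all $S$.
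\end{enumerate}
\end{fact}

The second part is Fano's inequality, with $X$ the input in a uniformly chosen block.

\subsection{The polytope}

A \emph{level assignment} $\gamma$ gives each antenna $a$ of each user $k$ a number $\gamma_a\in[0,\ell_k]$. Let $n_S(s)$ be the number of antennas of users in $S$ with $\gamma_a>s$, and let $n:=n_{[K]}$. Define
\[
f_\gamma(S):=\frac1T\int\min\{N,n_S(s)\}\big(T-n(s)\big)^+ds,\qquad
\cP_\gamma:=\{R\geq0: R(S)\leq f_\gamma(S)\text{ for all }S\}.
\]
Let $\cP(\ell)$ be the convex hull of the sets $\cP_\gamma$, over the finitely many level assignments with values in $\{0,\ell_1,\ldots,\ell_K\}$. This polytope is closed under decreasing a rate, and $\cP(t\ell)=t\cP(\ell)$ for $t>0$.

Given weights $w\geq0$, we always relabel the users so that $w_1\geq\cdots\geq w_K$. We put $w_{K+1}:=0$ and $\delta_k:=w_k-w_{k+1}$, so that
\begin{equation}\label{eqn:abel}
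w\cdot R=\sum_k\delta_kR([k]),\qquad\sum_k\delta_k=w_1.
\end{equation}

\begin{lem}\label{lem:support}
For every level assignment $\gamma$, we have $\sum_k\delta_kf_\gamma([k])\leq\max_{R\in\cP(\ell)}w\cdot R$.
\end{lem}

\begin{proof}
The left side is linear in $\gamma$ on the polytope of level assignments that respect a fixed ordering of the antennas. At a vertex of that polytope, all levels lie in $\{0,\ell_1,\ldots,\ell_K\}$, since the antennas sharing any other value could be moved together in both directions. So we may assume that $\gamma$ takes values in this set.

The function $f_\gamma$ vanishes on $\emptyset$ and is monotone and submodular, because $\min\{N,\cdot\}$ is concave and nondecreasing. By Edmonds' greedy theorem \cite{Edm70}, $\cP_\gamma$ contains the point with $R([k])=f_\gamma([k])$ for all $k$. Now apply \eqref{eqn:abel}.
\end{proof}

\subsection{Levels and profiles of a matrix}

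For a $T\times T$ matrix $G\succeq I$, let $\nu_1(G)\geq\cdots\geq\nu_T(G)\geq0$ be the logarithms of its eigenvalues. The \emph{profile} of a nonincreasing vector $\nu\geq0$ is the function $\rho(s):=|\{i:\nu_i>s\}|$ on $[0,\infty)$. We write $\rho_G$ for the profile of $\nu(G)$. Since $\nu_i>s$ if and only if $\rho(s)\geq i$, we have
\begin{equation}\label{eqn:profile}
\int\rho_G=\log\det G,\qquad\int|\rho-\rho'|=\sum_i|\nu_i-\nu'_i|
\end{equation}
for any two such vectors $\nu,\nu'$ with profiles $\rho,\rho'$. By Weyl's inequalities \cite{HJ13},
\begin{equation}\label{eqn:weyl}
G\preceq G'\quad\Longrightarrow\quad0\leq\rho_{G'}-\rho_G\leq\operatorname{rank}(G'-G).
\end{equation}
The function $\varphi$ in \eqref{eqn:phi} takes values in $[0,NT]$ on $\{0,\ldots,T\}^2$. Hence, on this set,
\begin{equation}\label{eqn:lip}
|\varphi(r,b)-\varphi(r',b)|\leq NT|r-r'|.
\end{equation}

For an input $x=(x_1,\ldots,x_K)$ and a set $S$ of users, define
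\[
\Sigma:=I+xx^*,\qquad\Sigma_S:=I+\sum_{k\notin S}x_kx_k^*,\qquad
\Phi_S(x):=\int\varphi\big(\rho_\Sigma(s),\rho_{\Sigma_S}(s)\big)\,ds.
\]
The parameter that we freeze is the integer vector $\Lambda(x):=(\lceil\nu_i(\Sigma)\rceil)_{i\in[T]}$.

\section{Upper bounds on the mutual information}\label{sec:dual}

\subsection{The effect of one receive antenna}

\begin{lem}\label{lem:rankone}
Let $G\succeq I$, $y\in\C^T$ and $G':=G+yy^*$. Let $z_1,\ldots,z_T$ be the coordinates of $y$ in an orthonormal eigenbasis of $G$, ordered by decreasing eigenvalue. Put
\[
\beta_i:=\sum_{m\leq i}\nu_m(G')-\sum_{m<i}\nu_m(G).
\]
Then $|z_i|^2\leq e^{\beta_i}$ for all $i$. Moreover, $\sum_i\beta_i=\int\psi$, where $\psi(s)=T$ if $\rho_{G'}(s)>\rho_G(s)$, and $\psi(s)=\rho_{G'}(s)$ otherwise.
\end{lem}

\begin{proof}
Let $\mu_m:=e^{\nu_m(G)}$. In the chosen basis, the leading $i\times i$ minor of $G'$ equals
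\[
\Big(\prod_{m\leq i}\mu_m\Big)\Big(1+\sum_{m\leq i}\frac{|z_m|^2}{\mu_m}\Big)\geq|z_i|^2\prod_{m<i}\mu_m.
\]
By Cauchy interlacing, this minor is at most the product of the $i$ largest eigenvalues of $G'$. This proves the first assertion. Next,
\[
\sum_i\beta_i=\sum_m\nu_m(G')+\sum_m(T-m)\big(\nu_m(G')-\nu_m(G)\big).
\]
We have $\nu_m(G)\leq s<\nu_m(G')$ if and only if $\rho_G(s)<m\leq\rho_{G'}(s)$. By \eqref{eqn:weyl} the two profiles differ by at most one, so in this case $m=\rho_{G'}(s)$. The right side is therefore the integral of $\rho_{G'}+(\rho_{G'}-\rho_G)(T-\rho_{G'})$, and this function is $\psi$.
\end{proof}

\subsection{A dual-feasible distribution}

Fix a matrix $G_0\succeq I$ and a vector $\Lambda\in\Z^T$. For $Y$ with columns $y_1,\ldots,y_N$, put $G_j:=G_{j-1}+y_jy_j^*$. Let $z_{j,1},\ldots,z_{j,T}$ be the coordinates of $y_j$ in an ordered eigenbasis of $G_{j-1}$, chosen by a fixed measurable rule. For an array $\theta\in\Z^{N\times T}$, define
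\[
\sigma_{j,i}:=\exp\Big(\sum_{m\leq i}\theta_{j,m}-\sum_{m<i}\nu_m(G_{j-1})\Big),\qquad
Q_\theta(Y):=\prod_{j=1}^N\prod_{i=1}^T\frac{\exp(-|z_{j,i}|^2/\sigma_{j,i})}{\pi\sigma_{j,i}}.
\]
The basis and the variances used for $y_j$ depend only on $y_1,\ldots,y_{j-1}$. Hence $Q_\theta$ is a product of conditional Gaussian densities, and so it is a probability density.

The array $\theta$ is a guess for the levels of $G_1,\ldots,G_N$. We average over it with geometric weights, centered at
\[
\theta^\star_{j,i}:=\min\{\Lambda_i,\lceil\nu_{i-j}(G_0)\rceil\},
\]
where $\nu_m:=\infty$ for $m\leq0$. With $\eps:=1/(NT)$, our dual distribution is
\begin{equation}\label{eqn:dual}
Q_{G_0,\Lambda}(Y):=\tanh(\eps/2)^{NT}\sum_{\theta\in\Z^{N\times T}}e^{-\eps\|\theta-\theta^\star\|_1}\,Q_\theta(Y).
\end{equation}
The weights sum to one. We need the following estimate, proved in Appendix~\ref{app:claims}.

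\begin{claim}\label{claim:entropy}
For every input $x$, we have $h(Y|X=x)\geq N\log\det\Sigma-c$.
\end{claim}

\begin{prop}\label{prop:dual}
For every input $x$ and every set $S$ of users,
\[
\KL{P_{Y|X=x}}{Q_{\Sigma_S,\Lambda(x)}}\leq\Phi_S(x)+c.
\]
\end{prop}

\begin{proof}
Write $G_0:=\Sigma_S$, $Q:=Q_{G_0,\Lambda(x)}$ and $r_j:=\rho_{G_j}$. Let $V$ be the matrix obtained by stacking $H$ on $Z$, and let $v:=\log(1+\|V\|^2)$. By \eqref{eqn:fading}, $\E v\leq c$. Since $Y=(x,I)V$, we have $YY^*\preceq\|V\|^2\Sigma$. Together with $G_0\preceq\Sigma$, this gives $G_N\preceq e^v\Sigma$. So if $\bar r$ is the profile of $e^v\Sigma$, then
\[
r_0\leq r_1\leq\cdots\leq r_N\leq\bar r,\qquad r_j-r_{j-1}\in\{0,1\}.
\]

We bound $Q(Y)$ from below by the single term of \eqref{eqn:dual} with $\theta_{j,i}=\lceil\nu_i(G_j)\rceil$. Apply Lemma~\ref{lem:rankone} to $G_{j-1}$ and $y_j$, and call the resulting quantities $\beta_{j,i}$ and $\psi_j$. Then $|z_{j,i}|^2\leq e^{\beta_{j,i}}\leq\sigma_{j,i}\leq e^{\beta_{j,i}+T}$, and so
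\begin{equation}\label{eqn:cost1}
-\log Q_\theta(Y)\leq\sum_j\int\psi_j+c.
\end{equation}
Let $r^\star_j:=\min\{\bar r,r_0+j\}$. This is the profile of the vector with entries $\min\{\nu_i(\Sigma)+v,\nu_{i-j}(G_0)\}$, and these entries are within $v+1$ of $\theta^\star_{j,i}$. By \eqref{eqn:profile},
\begin{equation}\label{eqn:cost2}
\eps\|\theta-\theta^\star\|_1\leq\eps\sum_j\int|r_j-r_j^\star|+v+2.
\end{equation}

We claim that, at every level $s$,
\begin{equation}\label{eqn:level}
\sum_j\psi_j+\eps\sum_j|r_j-r^\star_j|\leq N\bar r+\varphi(\bar r,r_0).
\end{equation}
The number of indices $j$ with $r_j>r_{j-1}$ is $r_N-r_0$. Therefore
\[
\sum_j\psi_j=N\bar r+(r_N-r_0)(T-\bar r)-U,\qquad\text{where }U:=\sum_{j:\,r_j=r_{j-1}}(\bar r-r_j).
\]
The middle term is at most $\varphi(\bar r,r_0)$, because $r_N-r_0\leq\min\{N,\bar r-r_0\}$. If $U=0$, the sequence $r_j$ increases at every step until it reaches $\bar r$, so $r_j=r_j^\star$ for all $j$. Otherwise $U\geq1\geq\eps\sum_j|r_j-r_j^\star|$. In both cases \eqref{eqn:level} follows.

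Now combine \eqref{eqn:cost1}, \eqref{eqn:cost2} and \eqref{eqn:level}. Since $\int|\bar r-\rho_\Sigma|=Tv$, we may use \eqref{eqn:lip} to replace $\bar r$ by $\rho_\Sigma$, and we obtain
\[
-\log Q(Y)\leq N\log\det\Sigma+\Phi_S(x)+c(1+v).
\]
Take expectations and subtract $h(Y|X=x)$, using Claim~\ref{claim:entropy}.
\end{proof}

The density in Proposition~\ref{prop:dual} depends on $x$ only through $x_{S^c}$ and $\Lambda(x)$. For a random input $X$, write $\Lambda:=\Lambda(X)$. The duality bound states that mutual information is at most the average divergence from any fixed output distribution. Applied conditionally, it gives $I(X_S;Y|X_{S^c},\Lambda)\leq\E\,\Phi_S(X)+c$. Conditioning on $\Lambda$ costs at most its conditional entropy, so we obtain the following bound.

\begin{coro}\label{coro:mi}
For every joint law of $X$ with finite second moment and every set $S$,
\[
I(X_S;Y|X_{S^c})\leq\E\,\Phi_S(X)+\Ent(\Lambda|X_{S^c})+c.
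\]
\end{coro}

\section{Lower bounds on the mutual information}\label{sec:stair}

Fix a level assignment $\gamma$, and label the antennas so that $\gamma_1\geq\cdots\geq\gamma_M$. Put $\gamma_t:=0$ for $t>M$. The \emph{staircase input} has entries $X_{t,a}:=e^{\gamma_a/2}B_{t,a}$. Here $B_{t,a}=0$ for $t<a$ and $B_{a,a}=1$. For $t>a$, the \emph{data symbols} $B_{t,a}$ are independent and uniform on the unit disk. The inputs of different users are independent, and $\|X_k\|^2\leq TM_kP_k$.

Let $g_a$ be $e^{\gamma_a/2}$ times row $a$ of $H$, with $g_a:=0$ for $a>M$. Row $t$ of the output is
\begin{equation}\label{eqn:row}
Y^{(t)}=\sum_{a<t,\ a\leq M}B_{t,a}g_a+g_t+Z^{(t)},
\end{equation}
where $Z^{(t)}$ is row $t$ of $Z$. Let $T':=\min\{T,M\}$, and let $B'$ be the leading $T'\times T'$ block of $B$. It is lower triangular with unit diagonal and bounded entries, so the same is true of its inverse. Multiply the first $T'$ rows of $Y$ by $B'^{-1}$, and call the resulting rows $\hat g_1,\ldots,\hat g_{T'}$.

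The row $\hat g_a$ is a function of the first $a$ rows of $Y$ and $B$. The error $\hat g_a-g_a$ is a linear combination of rows of $Z$, with bounded coefficients that depend only on $B$. In particular, $\E\|\hat g_a-g_a\|^2\leq c$.

For $J\subseteq[T']$ with $|J|=p\leq N$, let $\hat G_J$ be the $p\times p$ matrix formed by the first $p$ entries of the rows $\hat g_a$, $a\in J$. The next estimate is proved in Appendix~\ref{app:claims}.

\begin{claim}\label{claim:det}
Uniformly in $\gamma$, we have $\E\,\big|\log|\det\hat G_J|^2-\sum_{a\in J}\gamma_a\big|\leq c$.
\end{claim}

\begin{prop}\label{prop:stair}
The staircase input satisfies $I(X_S;Y|X_{S^c})\geq Tf_\gamma(S)-c$ for every $S$.
\end{prop}

\begin{proof}
For $t\in[T]$, let $J_t$ consist of the first $N$ antennas $a<t$ that belong to users in $S$, or of all of them if there are fewer than $N$. Let $b_t$ be the row vector $(B_{t,a})_{a\in J_t}$.

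Expand the mutual information by the chain rule over the data symbols of $S$. Take the rows in order, and put $b_t$ last within row $t$. Keeping only the terms for the vectors $b_t$, we get
\[
I(X_S;Y|X_{S^c})\geq\sum_t\big(h(b_t)-h(b_t|Y,O_t)\big).
\]
Here $O_t$ is independent of $b_t$, and it includes all other entries of $B$ in rows $1,\ldots,t$.

Fix $t$ with $p:=|J_t|\geq1$, and write $J:=J_t$. The pair $(Y,O_t)$ determines $\hat g_a$ for all $a<t$ with $a\leq M$. Subtract $B_{t,a}\hat g_a$ from \eqref{eqn:row} for each such $a\notin J$, and keep the first $p$ entries. The result is $b_t\hat G_J+\zeta$, where $\zeta$ consists of the first $p$ entries of
\[
g_t+Z^{(t)}-\sum_{a<t,\ a\leq M}B_{t,a}(\hat g_a-g_a).
\]
Thus $\E\|\zeta\|^2\leq ce^{\gamma_t}$, which implies $h(\zeta)\leq p\gamma_t+c$. By a linear change of variables and Claim~\ref{claim:det},
\[
h(b_t|Y,O_t)\leq h\big(b_t\,\big|\,b_t\hat G_J+\zeta,\hat G_J\big)\leq h(\zeta)-\E\log|\det\hat G_J|^2\leq-\sum_{a\in J}(\gamma_a-\gamma_t)+c.
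\]
Also $h(b_t)=p\log\pi\geq0$. For $s\geq\gamma_t$, every antenna with level above $s$ has index less than $t$. Hence
\[
\sum_{a\in J_t}(\gamma_a-\gamma_t)=\int_{\gamma_t}^\infty\min\{N,n_S(s)\}\,ds,
\]
and this also holds when $J_t$ is empty. Finally, exactly $(T-n(s))^+$ indices $t\in[T]$ have $\gamma_t\leq s$. Summing over $t$ gives $Tf_\gamma(S)$.
\end{proof}

\section{Derivation of the capacity region}\label{sec:derive}

The power constraint enters the converse only through
\[
\kappa(x):=\log\Big(1+\sum_k\frac{\|x_k\|^2}{P_k}\Big).
\]
We have $\nu_1(\Sigma)\leq L+\kappa(x)$. For an input law as in Fact~\ref{fact:mac}(2), Jensen's inequality gives $\E\kappa(X)\leq\log(1+TM)$. To bound the entropy of $\Lambda$ we use the following standard estimate (see Appendix~\ref{app:claims}).

\begin{claim}\label{claim:int}
An integer-valued random variable $U$ satisfies $\Ent(U)\leq\log(1+\E|U|)+3$.
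\end{claim}

\subsection{The general case}\label{sec:general}

The next lemma replaces an arbitrary input by a level assignment.

\begin{lem}\label{lem:greedy}
For every input $x$ there is a level assignment $\gamma$ such that
\[
\Phi_{[k]}(x)\leq Tf_\gamma([k])+NT^2\kappa(x)\qquad\text{for all }k\in[K].
\]
\end{lem}

\begin{proof}
Write $\kappa:=\kappa(x)$ and $\rho_k:=\rho_{\Sigma_{[k]}}$, so that $\rho_K=0$. Let $r(s):=\rho_\Sigma(s+\kappa)$. Let $A_k(s)$ be the total number of antennas of the users $j\leq k$ with $\ell_j>s$.

Split $\Sigma-\Sigma_{[k]}=\sum_{j\leq k}x_jx_j^*$ into two parts. The terms with $\ell_j>s$ have total rank at most $A_k(s)$. The remaining terms have total operator norm at most $e^s(e^\kappa-1)$. By Weyl's inequalities,
\begin{equation}\label{eqn:avail}
r(s)\leq\rho_k(s)+A_k(s)\qquad\text{for all }s\geq0\text{ and }k\in[K].
\end{equation}

Let $\tau_t:=\nu_t(\Sigma)-\kappa$, so that $r(s)$ counts the indices $t$ with $\tau_t>s$. For $t=1,\ldots,r(0)$, give the level $\tau_t$ to an unused antenna of a user $j$ with $\ell_j\geq\tau_t$, choosing $j$ as small as possible. Such an antenna exists. Indeed, for $s$ slightly below $\tau_t$, the number of eligible antennas is $A_K(s)$, and $A_K(s)\geq r(s)\geq t$ by \eqref{eqn:avail}. Give level $0$ to the remaining antennas. The resulting level assignment $\gamma$ has $n=r$.

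We claim that $n_{[k]}(s)\geq r(s)-\rho_k(s)$ for all $k$ and $s$. The antennas with level above $s$ are those chosen in the first $r(s)$ steps. If all of them belong to users in $[k]$, the claim is clear. Otherwise, let $t\leq r(s)$ be the last of these steps that chose a user outside $[k]$. Pick $s'\in[s,\tau_t)$ such that no $\ell_j$ lies in $(s',\tau_t)$. By the choice made at step $t$, all $A_k(s')$ eligible antennas of $[k]$ had been used earlier. Steps $t+1,\ldots,r(s)$ also chose users in $[k]$. Hence
\[
n_{[k]}(s)\geq A_k(s')+r(s)-t.
\]
By \eqref{eqn:avail} and the monotonicity of $\rho_k$, we have $t\leq r(s')\leq\rho_k(s)+A_k(s')$. The claim follows.

Consequently $\int\varphi(r,\rho_k)\leq Tf_\gamma([k])$. Since $\int|\rho_\Sigma-r|\leq T\kappa$, the lemma follows from \eqref{eqn:lip}.
\end{proof}

\begin{thm}\label{thm:region}
There is a constant $c$ such that, for all $P_1,\ldots,P_K\geq1$:
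\begin{enumerate}
\item If $R\in\cP(\ell)$, then $(R-c)^+\in\cC$.
\item If $R\in\cC$, then $(R-\log(1+L)-c)^+\in\cP(\ell)$.
\end{enumerate}
In particular, if $P_k=P^{\alpha_k}$ with $\alpha_k\geq0$, then $\cC/\log P$ converges to $\cP(\alpha)$ as $P\to\infty$.
\end{thm}

\begin{proof}
For the first part, let $R\in\cP_\gamma$ and $R':=(R-c)^+$, where $c$ is the constant of Proposition~\ref{prop:stair}. If $S$ is a nonempty set on which $R'$ is positive, then
\[
TR'(S)\leq Tf_\gamma(S)-Tc\leq I(X_S;Y|X_{S^c})
\]
for the staircase input. The inequalities for the other sets follow, because the right side is monotone in $S$ for independent inputs. So $R'\in\cC$ by Fact~\ref{fact:mac}(1). Since $\cC$ and the map $t\mapsto(t-c)^+$ are convex, the assertion extends to $\cP(\ell)$.

For the second part, let $R\in\cC$, and take $X$ from Fact~\ref{fact:mac}(2). For every $w\geq0$, Corollary~\ref{coro:mi} and \eqref{eqn:abel} give
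\begin{equation}\label{eqn:weighted}
T\,w\cdot R\leq\sum_k\delta_k\Big(\E\,\Phi_{[k]}(X)+\Ent(\Lambda|X_{[k]^c})\Big)+cw_1.
\end{equation}
Since $0\leq\Lambda_i\leq L+\kappa+1$, Claim~\ref{claim:int} shows that $\Ent(\Lambda)\leq T\log(1+L)+c$. Apply Lemmas~\ref{lem:greedy} and~\ref{lem:support} to each value of $X$, and take expectations. This yields
\begin{equation}\label{eqn:gap}
w\cdot R\leq\max_{R''\in\cP(\ell)}w\cdot R''+\Delta\max_kw_k,\qquad\Delta:=\log(1+L)+c.
\end{equation}

Suppose that $R':=(R-\Delta)^+\notin\cP(\ell)$. As $\cP(\ell)$ is closed under decreasing a rate, some $w\geq0$ satisfies $w\cdot R'>\max_{\cP(\ell)}w\cdot R''$. We may set $w_k:=0$ wherever $R'_k=0$, since this does not increase the right side. Then $w\cdot R=w\cdot R'+\Delta\sum_kw_k$, which contradicts \eqref{eqn:gap}.
\end{proof}

\begin{remark}
Take two single-antenna users with $\ell_1>\ell_2>0$, and let $N\geq2$ and $T\geq4$. The nontrivial vertices of $T\cP(\ell)$ are
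\[
\big((T-1)\ell_1,\,0\big),\qquad\big((T-1)\ell_1-\ell_2,\,(T-2)\ell_2\big),\qquad\big(0,\,(T-1)\ell_2\big).
\]
With both users active, orthogonal pilots give only $((T-2)\ell_1,(T-2)\ell_2)$. The middle vertex has a larger sum than this point and than either single-user point. So orthogonal pilots with time sharing are not optimal for unequal exponents.
\end{remark}

\subsection{The particular case of equal powers}

Now let $P_k=P$ for all $k$, so that $L=\log P$. Fix $w\geq0$ with $w\neq0$, and let $C_w(P):=\max_{R\in\cC}w\cdot R$. Label the antennas in the order of their users, and give each antenna the weight of its user. Call these weights $\omega_1\geq\cdots\geq\omega_M$. With $\bar M_k:=M_1+\cdots+M_k$, we have
\begin{equation}\label{eqn:W}
W(q):=\omega_1+\cdots+\omega_q=\sum_k\delta_k\min\{q,\bar M_k\},\qquad\omega_q=\sum_{k:\,\bar M_k\geq q}\delta_k.
\end{equation}
Define
\[
F(q):=(T-q)W(q),\qquad q=0,1,\ldots,\min\{M,N,T\}.
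\]
Let $F^\star$ be the maximum of $F$, and let $q_-$ and $q_+$ be its smallest and largest maximizers.

The increment $F(q+1)-F(q)=(T-q-1)\omega_{q+1}-W(q)$ exceeds the next increment by at least $\omega_{q+1}$. It can vanish only if $\omega_{q+1}>0$. Hence $q_+-q_-\in\{0,1\}$. We say that there is a \emph{tie} if $q_+=q_-+1$.

\begin{thm}\label{thm:equal}
As $P\to\infty$,
\[
C_w(P)=\frac{F^\star}{T}\log P+(q_+-q_-)\,\frac{\omega_{q_+}}{T}\log\log P+O(1),
\]
where the implied constant may depend on $w$.
\end{thm}

\begin{proof}
In this proof, constants may depend on $w$.

\emph{Upper bound.} We estimate the right side of \eqref{eqn:weighted}. For an input $x$, write $\rho:=\rho_\Sigma$ and $\rho_k:=\rho_{\Sigma_{[k]}}$, and put $u(s):=\sum_k\delta_k\varphi(\rho(s),\rho_k(s))$. By \eqref{eqn:weyl}, we have $\rho\leq\min\{M,T\}$ and $0\leq\rho-\rho_k\leq\min\{\rho,\bar M_k\}$. So \eqref{eqn:W} gives
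\begin{equation}\label{eqn:u}
u\leq(T-\rho)\,W(\min\{\rho,N\})\leq F^\star,
\end{equation}
and the last inequality is strict when $\rho>N$.

Call a level $s\in[0,L)$ \emph{good} if $u(s)=F^\star$, and \emph{bad} otherwise. At a good level:
\begin{enumerate}
\item[(a)] $\rho(s)\in\{q_-,q_+\}$;
\item[(b)] $\rho(s)-\rho_k(s)=\bar M_k$ for every $k$ with $\delta_k>0$ and $\bar M_k\leq q_-$.
\end{enumerate}
For (b), note that such a $k$ forces $q_-\geq1$. Then $F^\star>0$ and $\rho(s)<T$, so the first inequality in \eqref{eqn:u} must be an equality in each term with $\delta_k>0$.

The function $u$ takes values in a finite set determined by $w$ and the dimensions. Hence $u\leq F^\star-\eta$ at bad levels, for some constant $\eta>0$. Let $b(x)$ be the Lebesgue measure of the set of bad levels, and let $\bar b:=\E\,b(X)$. Since $u$ vanishes above $L+\kappa$,
\begin{equation}\label{eqn:slack}
\sum_k\delta_k\,\E\,\Phi_{[k]}(X)\leq F^\star L-\eta\bar b+c.
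\end{equation}

We now bound the entropy of $\Lambda$ in terms of $\bar b$. Write $\nu_i:=\nu_i(\Sigma)$, and recall that $\nu_i\leq L+\kappa$.
\begin{itemize}
\item If $i\leq q_-$, every level in $[\nu_i,L)$ is bad by (a). So $|\nu_i-L|\leq b+\kappa$.
\item If $i>q_+$, every level below $\min\{\nu_i,L\}$ is bad by (a). So $\nu_i\leq b+\kappa$.
\item Suppose there is a tie, $\delta_k>0$ and $\bar M_k\leq q_-$. Let $\nu':=\nu_{q_+-\bar M_k}(\Sigma_{[k]})$, which is a function of $x_{[k]^c}$. At a good level $s$, (b) shows that $\nu_{q_+}>s$ if and only if $\nu'>s$. So $|\nu_{q_+}-\nu'|\leq b+\kappa$.
\end{itemize}
Apply Claim~\ref{claim:int} to $\Lambda_i-\lceil L\rceil$, to $\Lambda_i$ and to $\Lambda_{q_+}-\lceil\nu'\rceil$, respectively. In each case, the coordinate has entropy at most $\log(1+\bar b)+c$ given $X_{[k]^c}$. The only case left is the coordinate $q_+$ when there is a tie and $\bar M_k\geq q_+$. There we use the bound $\log(1+L)+c$. By \eqref{eqn:W},
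\[
\sum_k\delta_k\Ent(\Lambda|X_{[k]^c})\leq(q_+-q_-)\,\omega_{q_+}\log(1+L)+w_1T\log(1+\bar b)+c.
\]
Add this to \eqref{eqn:slack}. The upper bound follows, because $w_1T\log(1+\bar b)-\eta\bar b$ is bounded above on $\bar b\geq0$.

\emph{Lower bound.} Use the staircase input in which the first $q_-$ antennas have level $L$. If there is a tie, antenna $q_+$ has a level $\Gamma$ that its user draws uniformly from $[0,L]$, afresh in each block. All other antennas have level $0$. The users remain independent. For every value of $\Gamma$, the levels are sorted, and $n(s)\in\{q_-,q_+\}$ on $[0,L)$. By \eqref{eqn:W},
\[
\sum_k\delta_kTf_\gamma([k])=\int_0^LF(n(s))\,ds=F^\star L.
\]
Without a tie, Proposition~\ref{prop:stair} and Fact~\ref{fact:mac}(1) finish the proof.

With a tie, $\Gamma$ can be read off the pilot of antenna $q_+$. So it is a function of $X_{[k]^c}$ if $\bar M_k<q_+$. If $\bar M_k\geq q_+$, it is a function of $X_{[k]}$ and is independent of $X_{[k]^c}$. Therefore
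\[
I(X_{[k]};Y|X_{[k]^c})\geq I(X_{[k]};Y|X_{[k]^c},\Gamma)+\mathbf 1\{\bar M_k\geq q_+\}\,I(\Gamma;Y).
\]
Proposition~\ref{prop:stair} applies to the first term for each value of $\Gamma$. By \eqref{eqn:W} and Fact~\ref{fact:mac}(1), it remains to prove that $I(\Gamma;Y)\geq\log L-c$.

Let $J:=[q_+]$. The leading $q_+\times q_+$ block of $Y$ is the product of a unit triangular matrix and $\hat G_J$. So $\det\hat G_J$ is a function of $Y$. Claim~\ref{claim:det} shows that $\hat\Gamma:=\log|\det\hat G_J|^2-q_-L$ satisfies $\E|\hat\Gamma-\Gamma|\leq c$. A real random variable with bounded absolute mean has differential entropy bounded from above. Hence
\[
I(\Gamma;Y)\geq h(\Gamma)-h(\Gamma-\hat\Gamma)\geq\log L-c.\qedhere
\]
\end{proof}

\begin{coro}\label{coro:dof}
With equal powers, the degrees-of-freedom region consists of the nonnegative vectors that are dominated by a convex combination of the points
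\[
\Big(m_k\big(1-|m|/T\big)\Big)_{k\in[K]},\qquad m_k\in\{0,\ldots,M_k\},\quad|m|\leq\min\{N,\lfloor T/2\rfloor\}.
\]
\end{coro}

\begin{proof}
By Theorem~\ref{thm:region}, the region is $\cP(1,\ldots,1)$. It contains each listed point, as we see by giving level $1$ to $m_k$ antennas of user $k$ and level $0$ to the rest. By Theorem~\ref{thm:equal}, its maximum in a direction $w\geq0$ is $F(q_-)/T$. This value is attained by the point that activates the first $q_-$ antennas. If $q:=q_-\geq1$, then $F(q)>F(q-1)$, that is, $(T-q)\omega_q>W(q-1)\geq(q-1)\omega_q$. So $q\leq T/2$, and the point is on the list.
\end{proof}

\subsection{One and two users}

For one user, $F(q)=q(T-q)$. A tie occurs exactly when $T$ is odd and $\min\{M,N\}\geq(T+1)/2$. This proves \eqref{eqn:single}. For $T=1$ the polytope is $\{0\}$ and the capacity is $\log\log P+O(1)$, in agreement with \cite{LM03}. So the coefficient of $\log(1+L)$ in Theorem~\ref{thm:region} cannot be lowered in general.

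For two single-antenna users with $N\geq2$ and $T\geq3$, Corollary~\ref{coro:dof} recovers the region of \cite{NYG18}. Its boundary has the normal $w=(T-2,1)$, which is a tie. In this direction Theorem~\ref{thm:equal} gives
\[
\max_{R\in\cC}\big((T-2)R_1+R_2\big)=\frac{(T-1)(T-2)}{T}\log P+\frac1T\log\log P+O(1).
\]

\section{Discussion and open problems}

Our upper bounds never use the independence of the inputs. They therefore remain valid when the outputs of earlier blocks are fed back to the users, since Fact~\ref{fact:mac}(2) still holds in that setting.

We have not tracked the constants, and they grow with the dimensions. The constant term in Theorem~\ref{thm:equal} remains open, even for one user when $T\geq2$ and $\min\{M,N\}>T/2$. For unequal exponents we bound the double-logarithmic term, but we do not determine its coefficient.

The argument uses the fact that all receive antennas see the same matrix $\Sigma$, up to bounded factors. This fails when a user has different exponents at different receive antennas, as in \cite{SD20}. It would be interesting to adapt \eqref{eqn:dual} to that case, and to users with different block lengths \cite{FN16}.

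\appendix

\section{Analytic claims}\label{app:claims}

Let $H'$ be an $M\times N$ matrix of independent standard complex Gaussians. By \eqref{eqn:fading},
\[
D_0:=\KL{H}{H'}=-h(H)+MN\log\pi+\E\|H\|^2<\infty.
\]

\subsection{Claim~\ref{claim:entropy}}

Let $Y=xH+Z$ and $Y'=xH'+Z$. The columns of $Y'$ are independent Gaussians with covariance $\Sigma$, so the density of $Y'$ is at most $\det(\pi\Sigma)^{-N}$. By data processing,
\[
D_0\geq\KL{Y}{Y'}\geq-h(Y)+N\log\det(\pi\Sigma),
\]
which proves the claim.

\subsection{Claim~\ref{claim:det}}

Divide row $a$ of $\hat G_J$ by $e^{\gamma_a/2}\geq1$. The result is $H_J+A$, where $H_J$ is a $p\times p$ submatrix of $H$. The matrix $A$ is linear in $Z$, with bounded coefficients that are independent of $(H,Z)$. We must bound $\E|\xi|$ for $\xi:=\log|\det(H_J+A)|^2$.

Hadamard's inequality gives $\xi^+\leq p\log(1+\|H_J+A\|^2)$, so $\E\xi^+\leq c$. It remains to bound $\E\xi$ from below. The law of $(H,A)$ is unchanged when $A$ is multiplied by $e^{i\phi}$. Jensen's formula for the polynomial $z\mapsto\det(H_J+zA)$ therefore gives $\E\xi\geq\E\log|\det H_J|^2$.

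For the Gaussian matrix, $|\det H'_J|^2$ is distributed as a product of independent Gamma variables with shapes $1,\ldots,p$. Hence $\E|\det H'_J|^{-1}<\infty$. By the Donsker--Varadhan inequality,
\[
\E\big(-\log|\det H_J|\big)^+\leq D_0+\log\E\max\{1,|\det H'_J|^{-1}\}<\infty.
\]
Thus $\E\xi\geq-c$, and $\E|\xi|=2\E\xi^+-\E\xi\leq c$.

\subsection{Claim~\ref{claim:int}}

Let $t:=1/(1+\E|U|)$, and compare the law of $U$ with the distribution $\tanh(t/2)e^{-t|n|}$ on $n\in\Z$. Since $\coth(t/2)\leq1+2/t$,
\[
\Ent(U)\leq t\,\E|U|+\log\coth(t/2)\leq1+\log(3+2\E|U|)\leq\log(1+\E|U|)+3.
\]

\end{document}
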